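\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\L{\Lambda}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\Op{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cI{\mathcal{I}}
\def\Id{\mathrm{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Gaps in periodic waveguides]{Quantum waveguides with small periodic perturbations: a criterion for gap opening and infinitely many gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

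\begin{abstract}
We study the Dirichlet Laplacian in a cylinder perturbed by a small periodic second order operator with Lipschitz coefficients. We determine all energies at which such a perturbation can open a gap. We give a necessary and sufficient condition for a gap of the first order, with asymptotics for its edges and for the extremal quasi-momenta. No assumption on multiplicities or thresholds is made. We then show that this description is not uniform in the energy: in a planar strip with a long enough period, there are arbitrarily $C^1$-small perturbations with infinitely many gaps.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of spectral gaps created by a small periodic perturbation of a straight quantum waveguide. The spectrum of the Dirichlet Laplacian in a cylinder is a half-line. After a periodic perturbation it is a union of bands, which may or may not be separated by gaps \cite{kuch}. One wants to know when a gap opens near a given energy, and how many gaps there are in all.

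The first question has been studied for perturbed walls and for periodic systems of small voids, see e.g. \cite{bnr,cnp,naz1}. Nazarov \cite{naz2} showed that every point of a certain interval can be surrounded by a gap by a gentle perturbation of the walls. Our starting point is the theorem of Borisov and Pankrashkin \cite[Theorem 2.1]{bp}, which treats general second order perturbations with Lipschitz coefficients. It gives sufficient conditions for a gap near a crossing of exactly two unperturbed band functions. These must come from simple transversal eigenvalues among the lowest two, no other band may reach the same energy, and a coupling coefficient must not vanish.

The second question is the Bethe--Sommerfeld problem. Schr\"odinger operators with smooth periodic potentials in $\RR^n$, $n\geqslant2$, have finitely many gaps \cite{dt,par}. For bounded perturbations in a strip, Borisov \cite{bor} proved the same when the period is less than about $0.2$ times the width, improving a result of Beeken. In the opposite direction, Ammari, Gao and Qiu \cite{agq} recently constructed divergence form operators in $\RR^2$ with infinitely many gaps. Their coefficients are bounded and measurable, and they conjecture that continuity of the coefficients rules out this behavior.

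We first remove all the above restrictions from the theorem of \cite{bp} and turn it into a criterion (Theorem~\ref{thA}). A gap can open near an energy if and only if the waves running to the right and to the left are equal in number at each quasi-momentum. The necessity is an analogue of Krein's theorem on definite multipliers \cite{ys}, and the gap edges are found by the usual finite-dimensional reduction. The sufficiency needs a separate construction, since a local perturbation has to split all the crossings at once.

One would like such a criterion to describe the whole spectrum for a small perturbation. Our second result, Theorem~\ref{thB}, shows that it cannot. For a generic period the criterion admits only finitely many energies, yet in a strip with a long period an arbitrarily $C^1$-small perturbation can have infinitely many gaps. We know of no earlier example of this kind in the class of \cite{bp}. In the last section we also show, by a much simpler argument, that the conjecture of \cite{agq} for planar divergence form operators is false.

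\section{Formulation of the problem and the main results}

Let $\om\subset\RR^{n-1}$, $n\geqslant2$, be a bounded connected Lipschitz domain, $\Om:=\om\times\RR$, and $x=(x',x_n)$. As in \cite{bp}, we assume that the Dirichlet Laplacian $\Op_0$ in $\Om$ is self-adjoint on the functions of $W_2^2(\Om)$ with zero trace. We consider
\begin{equation}\label{class}
\Op_\e:=\Op_0+\e\cL_\e,\qquad
\cL_\e:=-\sum_{i,j=1}^n\p_iA_{ij}\p_j+\iu\sum_{j=1}^n(A_j\p_j+\p_jA_j)+A_0,
\end{equation}
where $\e>0$ is small. The coefficients depend on $\e$ and are $T$-periodic in $x_n$. The functions $A_{ij}=\overline{A_{ji}}$ and the real functions $A_1,\dots,A_n$ lie in $W^1_\infty(\Om)$, and $A_0\in L_\infty(\Om)$ is real. Let $\eta=\eta(\e)$ be the sum of the distances, in these norms, between the coefficients of $\cL_\e$ and $\cL_0$. We assume that $\eta\to0$ as $\e\to0$.

Put $h:=2\pi/T$ and $\square:=\om\times(0,T)$. Let $\Op_\e(\tau)$ and $\cL_\e(\tau)$ be the operators $\E^{-\iu\tau x_n}\Op_\e\E^{\iu\tau x_n}$ and $\E^{-\iu\tau x_n}\cL_\e\E^{\iu\tau x_n}$ in $L_2(\square)$, with periodic conditions in $x_n$. The eigenvalues $E_1(\tau,\e)\leqslant E_2(\tau,\e)\leqslant\dots$ of $\Op_\e(\tau)$ are the band functions. They are continuous and $h$-periodic in $\tau$, and the union of their ranges is $\sigma(\Op_\e)$. If $\lambda_1<\lambda_2\leqslant\dots$ and $\psi_j$ are the Dirichlet eigenvalues and the real orthonormal eigenfunctions of $\om$, the eigenpairs of $\Op_0(\tau)$ are
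\[
\L_{j,p}(\tau)=\lambda_j+(\tau+hp)^2,\qquad \Psi_{j,p}=T^{-1/2}\psi_j(x')\E^{\iu hpx_n},\qquad j\in\NN,\ p\in\ZZ.
\]

Fix an energy $\L_0>\lambda_1$. We call $\tau\in\RR/h\ZZ$ a \emph{node} if $\cK_\tau:=\ker(\Op_0(\tau)-\L_0)$ is non-trivial. There are finitely many nodes. On $\cK_\tau$ we define two Hermitian operators. The first is given by $D_\tau\Psi_{j,p}:=2(\tau+hp)\Psi_{j,p}$, and the second, $B_\tau$, is the compression of $\cL_0(\tau)$ to $\cK_\tau$. Let $d_\pm(\tau)$ be the numbers of positive and negative eigenvalues of $D_\tau$. We call $\L_0$ \emph{balanced} if $d_+(\tau)=d_-(\tau)=:d(\tau)$ at every node. In this case let $K_1(\tau,t)\leqslant K_2(\tau,t)\leqslant\dots$ be the eigenvalues of $tD_\tau+B_\tau$, put $K_0:=-\infty$, and set
\begin{equation}\label{beta}
\b_l:=\max_\tau\,\sup_{t\in\RR}K_{d(\tau)}(\tau,t),\qquad
\b_r:=\min_\tau\,\inf_{t\in\RR}K_{d(\tau)+1}(\tau,t),
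\end{equation}
where $\tau$ runs through the nodes.

\begin{theorem}\label{thA}
Let $\L_0>\lambda_1$. There is $\delta>0$ such that the following holds for all small $\e$.
\begin{enumerate}\def\theenumi{A\arabic{enumi}}
\item\label{A1} If $\L_0$ is not balanced, then $[\L_0-\delta,\L_0+\delta]\subset\sigma(\Op_\e)$.

\item\label{A2} If $\L_0$ is balanced, there is $M\in\NN$ such that
\[
[\L_0-\delta,\L_0+\delta]\setminus\sigma(\Op_\e)=\{\L:\a_l(\e)<\L<\a_r(\e)\},
\]
where $\a_l:=\max_\tau E_M$ and $\a_r:=\min_\tau E_{M+1}$. One has
\begin{equation}\label{edges}
\a_{l/r}(\e)=\L_0+\e\b_{l/r}+O(\e^2+\e\eta),
\end{equation}
except that the remainder for $\a_r$ is $O(\e^{3/2}+\e\eta)$ when $\L_0$ is one of the $\lambda_j$. In particular, a gap of length at least $c\e$, with some $c>0$, opens if and only if $\b_l<\b_r$, and no gap opens if $\b_l>\b_r$.

\item\label{A3} Let $\L_0$ be balanced and different from all $\lambda_j$. The quasi-momenta at which $\a_{l/r}$ is attained lie within $o(\e)$ of the points $\tau_0+\e t_*$, where $(\tau_0,t_*)$ realizes $\b_{l/r}$ in \eqref{beta}. Suppose that at such a pair the eigenvalue $K_i$ in question is simple and $\p_t^2K_i\ne0$. Then, for some $c>0$, the band function has exactly one critical point with $|\tau-\tau_0-\e t_*|<c\e$. This point is non-degenerate and equals
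\begin{equation}\label{points}
\tau_0+\e t_*+O(\e^2+\e\eta).
\end{equation}

\item\label{A4} For every balanced $\L_0$ there is a smooth bounded real $T$-periodic potential $V$ such that $\b_l<0<\b_r$ for $\cL_\e=V$. Hence $\L_0$ lies in a gap of $\Op_0+\e V$.
\end{enumerate}
\end{theorem}

For a real symmetric uniformly positive matrix function $A$, let $\Op[A]$ be the Dirichlet operator $-\operatorname{div}A\nabla$ in $\Om$, defined by its quadratic form.

\begin{theorem}\label{thB}
Let $\Om=(0,\pi)\times\RR$. There is an absolute constant $T_0$ such that the following holds for every $\e>0$.
\begin{enumerate}\def\theenumi{B\arabic{enumi}}
\item\label{B1} If $T\geqslant T_0$, there is a $T$-periodic real symmetric $A\in C^1(\overline\Om)$ with $\|A-\Id\|_{C^1}<\e$ such that $\Op[A]$ has infinitely many gaps. More precisely, for a sequence $\L_i\to\infty$ the intervals $[\L_i-\L_i^{1/6},\L_i+\L_i^{1/6}]$ contain no spectrum.
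\item\label{B2} For every $T>0$ and $2<p<\infty$, the same is true with $W^1_p(\square)$ in place of $C^1(\overline\Om)$.
\end{enumerate}
\end{theorem}

We comment on these statements before proving them.

\begin{remark}\label{rem1}
Put $\xi_j:=\sqrt{\L_0-\lambda_j}$ for $\lambda_j<\L_0$. The energy $\L_0$ is balanced exactly when the multiset $\{\E^{\iu T\xi_j}\}$ is invariant under complex conjugation. Equivalently, there is an involution $j\mapsto j^*$ with $\xi_j+\xi_{j^*}\in h\ZZ$.
\end{remark}

\begin{remark}
Under the hypotheses of \cite[Theorem 2.1]{bp}, $\L_0$ is balanced, with at most two nodes and $\dim\cK_\tau=2$. Even in this case, \eqref{points} improves the remainder $O(\e^{3/2}+\e\eta^{1/2})$ obtained there; see Section~\ref{two}. When $\b_l=\b_r$, Theorem~\ref{thA} says only that a gap, if there is one, has length $o(\e)$.
\end{remark}

\begin{remark}
Applying (\ref{B1}) with $\e^2$ in place of $\e$, we get a family of the form \eqref{class}, with $\cL_0=0$ and $\eta=O(\e)$, which has infinitely many gaps for every small $\e$. We do not know whether (\ref{B1}) holds for short periods or with coefficients smoother than $C^1$. Nothing is claimed about the number of gaps for bounded potentials.
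\end{remark}

\section{Proof of Theorem \ref{thA}}

By the minimax principle, $E_m(\cdot,\e)\to E_m(\cdot,0)$ uniformly for each $m$. Below $C$ and $c$ are positive constants independent of $\e$.

\subsection*{Step 1: The counting function}
Let $N(\tau)$ be the number of eigenvalues of $\Op_0(\tau)$ strictly below $\L_0$. It is locally constant away from the nodes. At a node $N(\tau\pm0)=N(\tau)+d_\mp(\tau)$, because a curve $\L_{j,p}$ with zero slope has a minimum there. So $\L_0$ is balanced if and only if $N$ takes a single value away from the nodes.

If $\L_0$ is not balanced, take points $\tau'$, $\tau''$ which are not nodes and satisfy $m:=N(\tau')>N(\tau'')$. Then $E_m(\tau',0)<\L_0<E_m(\tau'',0)$, and (\ref{A1}) follows by continuity.

Let $\L_0$ be balanced, and let $M$ be the value of $N$ away from the nodes. Since $\L_0>\lambda_1$, we have $M\geqslant1$, and $d(\tau)\geqslant1$ at some node. Away from the nodes $E_M(\tau,0)<\L_0<E_{M+1}(\tau,0)$, and at a node $N(\tau)=M-d(\tau)$. Once we know that $\a_{l/r}\to\L_0$, it follows that the bands with numbers $M$ and $M+1$ cover $[\L_0-\delta,\a_l]$ and $[\a_r,\L_0+\delta]$. No band meets $\{\a_l<\L<\a_r\}$. It remains to study $E_M$ and $E_{M+1}$ near the nodes.

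\subsection*{Step 2: Reduction to a matrix}
Fix a node $\tau_0$, write $H:=\Op_\e(\tau_0+s)$, and let $P$ be the orthogonal projector onto $\cK_{\tau_0}$, with $P^\perp:=1-P$. Since $P$ commutes with $\Op_0(\tau_0+s)$, we have $\|P^\perp HP\|=O(\e)$. For small $s$, $\e$ and $z-\L_0$, the operator $P^\perp(H-z)P^\perp$ on $\cK_{\tau_0}^\perp$ has a uniformly bounded inverse. For real $s$ and $z$ it has $N(\tau_0)$ negative eigenvalues. The Schur complement of $H-z$ on $\cK_{\tau_0}$ is therefore
\begin{equation}\label{schur}
\L_0-z+s^2+sD_{\tau_0}+\e B_{\tau_0}+O(\e|s|+\e^2+\e\eta),
\end{equation}
and it is holomorphic in $(s,z)$. The number of eigenvalues of $H$ below $z$ is $N(\tau_0)$ plus the number of negative eigenvalues of \eqref{schur}. Hence, uniformly for $|s|\leqslant s_0$ and $1\leqslant i\leqslant\dim\cK_{\tau_0}$,
\begin{equation}\label{local}
E_{N(\tau_0)+i}(\tau_0+s,\e)=\L_0+s^2+\e K_i(\tau_0,s/\e)+O(\e|s|+\e^2+\e\eta).
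\end{equation}
With $d:=d(\tau_0)$, the functions $E_M$ and $E_{M+1}$ correspond to $i=d$ and $i=d+1$. If $d=0$, then $E_M\leqslant\L_0-c$ near $\tau_0$.

\subsection*{Step 3: The gap edges}
If $d\geqslant1$, then $K_d(\tau_0,t)\leqslant C-c|t|$. By \eqref{local}, for small $s_0$ the maximum of $E_M$ near $\tau_0$ is attained at $s=O(\e)$. This gives \eqref{edges} for $\a_l$.

The function $K_{d+1}$ is bounded from below, and $s^2-C\e|s|\geqslant-C^2\e^2$. So \eqref{local} gives $\a_r\geqslant\L_0+\e\b_r-C(\e^2+\e\eta)$. If $\b_r$ is attained at a pair $(\tau_0,t_*)$, the choice $s=\e t_*$ gives the matching upper bound. This is always the case when $\L_0$ differs from all $\lambda_j$, since then $D_{\tau_0}$ is invertible and $K_{d+1}\geqslant c|t|-C$.

Otherwise $\b_r$ is a limit of $K_{d+1}(\tau_0,t)$ as $t\to+\infty$ or $t\to-\infty$. By Rellich's theorem \cite[Ch.~II, \S6]{kato}, the eigenvalues of $D_{\tau_0}+uB_{\tau_0}$ vanishing at $u=0$ have the form $u\mu_i(u)$ with analytic $\mu_i$. For large $|t|$ we then have $K_{d+1}(\tau_0,t)=\min_i\mu_i(1/t)$. A branch with $\mu_i(0)=\b_r$ is at least $\b_r$ on both sides of $0$, so $\mu_i'(0)=0$. Thus $K_{d+1}\leqslant\b_r+Ct^{-2}$, and the choice $s=\e^{3/4}$ gives the remainder $O(\e^{3/2}+\e\eta)$. This proves (\ref{A2}).

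\subsection*{Step 4: The extremal quasi-momenta}
Under the hypothesis of (\ref{A3}), the linear bounds of Step~3 confine the extrema to $s=\e t$ with bounded $t$. There the functions $(E_{N(\tau_0)+i}-\L_0)/\e$ converge to $K_i$ uniformly, which gives the first assertion.

Put $s=\e t$ and $z=\L_0+\e\mu$ in \eqref{schur}. After division by $\e$ we get $tD_{\tau_0}+B_{\tau_0}-\mu+O(\e+\eta)$, also for complex $t$ and $\mu$. If $K_i(\tau_0,t_*)$ is simple, Rouch\'e's theorem shows that the determinant has a unique nearby root $\mu=K_i(\tau_0,t)+O(\e+\eta)$. This root is holomorphic in a fixed disc centered at $t_*$. By the Cauchy estimates, its first two derivatives differ from those of $K_i$ by $O(\e+\eta)$ in a smaller disc. So it has a unique critical point near $t_*$, which is non-degenerate and equals $t_*+O(\e+\eta)$. This proves (\ref{A3}).

\subsection*{Step 5: Construction of a potential}
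Call $\tau+hp$ the momentum of $\Psi_{j,p}$. The potential $2v(x')\cos(khx_n)$, $k\in\NN$, couples only momenta which differ by $kh$. For a large $k_0$ we choose real functions $v_{k_0},\dots,v_1\in C_0^\infty(\om)$, in this order, and subspaces $\cK_\tau=\cK_\tau^{k_0}\supset\dots\supset\cK_\tau^0$ at every node. We require that
\begin{itemize}
\item $\cK_\tau^k$ contains $\ker D_\tau$ and is spanned by eigenvectors of $D_\tau$ with real transversal factors;
\item it has equally many positive and negative momenta, counting multiplicity;
\item its momenta differ from each other by at most $kh$.
\end{itemize}
In particular, $\cK_\tau^0=\ker D_\tau$.

Suppose $\cK_\tau^k$ is given. If all its momenta differ by less than $kh$, the compression of $2v\cos(khx_n)$ to it vanishes for every $v$. Otherwise this compression couples only the two extreme momenta $\xi>0>-\zeta$. It does so through the form $\int_\om vfg\,dx'$, where $f$ and $g$ run through the two spaces of transversal factors. Let $q$ be the smaller of the two dimensions, and take $q$ independent functions $f_a$ and $g_a$ in each space. The determinants $\det f_a(x'_b)$ and $\det g_a(x'_b)$ are non-zero real analytic functions on the connected set $\om^q$, so both are non-zero at some point. Hence the form has rank $q$ when $v$ approximates the sum of the delta functions at $x_1',\dots,x_q'$.

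Having rank $q$ means that a certain polynomial in $v$ does not vanish. A product of non-zero polynomials is non-zero, so one function $v_k$ serves all the nodes. Let $\cK_\tau^{k-1}$ be the kernel of the compression of $2v_k\cos(khx_n)$ to $\cK_\tau^k$. Both extreme momenta lose $q$ dimensions, and at least one of them disappears. The three requirements are preserved.

Now put $V_0:=1$ and $V_k:=V_{k-1}+2b_kv_k\cos(khx_n)$. We claim that the constants $b_k$ can be chosen so that at every node the compression of $tD_\tau+V_k$ to $\cK_\tau^k$ has the following property. For all $t\in\RR$ it has no eigenvalues in a fixed neighborhood of zero, and it has as many negative eigenvalues as $D_\tau$ has on $\cK_\tau^k$.

This is clear for $k=0$. On $\cK_\tau^k\ominus\cK_\tau^{k-1}$, the singular value decomposition splits the compression of $tD_\tau+2b_kv_k\cos(khx_n)$ into the blocks
\[
\begin{pmatrix}2\xi t&b_k\sigma\\ b_k\sigma&-2\zeta t\end{pmatrix},\qquad\sigma>0.
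\]
Each block has one positive and one negative eigenvalue, of modulus at least $cb_k$ uniformly in $t$. So the Schur complement on $\cK_\tau^{k-1}$ is the compression of $tD_\tau+V_{k-1}$ up to $O(1/b_k)$, uniformly in $t$. The claim follows by taking $b_k$ large. For $V:=V_{k_0}$ it gives $\b_l<0<\b_r$, and Theorem~\ref{thA} is proved.

\section{Proof of Theorem \ref{thB}}

The plan is as follows. A change of variables that is small in $C^2$ and oscillates with frequency $R$ produces a potential of size $o(R)$. At the energy $R^2$ we pair the propagating modes so that the condition of Remark~\ref{rem1} holds approximately, and we couple each pair by one harmonic of the potential. Random signs keep the potential small, as in \cite{sz}, at the cost of a factor $\sqrt{\log R}$. This factor is recovered by letting the slow modes absorb most of the mismatch. The choice of an auxiliary period gives the remaining small factor.

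Throughout, $Q$ is a large multiple of $4$, $e(t):=\E^{2\pi\iu t}$, and
\[
N:=Q^{200},\qquad L:=N/Q,\qquad R:=N+\tfrac12,\qquad \xi_j:=\sqrt{R^2-j^2},\quad 1\leqslant j\leqslant N.
\]
We split the indices into the classes $J_k:=\{j:N-kL<j\leqslant N-(k-1)L\}$, $1\leqslant k\leqslant Q$. Note that
\begin{equation}\label{xi}
\xi_j\geqslant N^{1/2},\qquad \sum_j\xi_j^{-1}\leqslant C,\qquad \xi_j^2\leqslant2RLk\quad\text{for }j\in J_k.
\end{equation}
The auxiliary period is $2\pi\a$, where $\a$ lies in a compact interval $\cI\subset(0,\infty)$. Constants may depend on $\cI$, but not on $Q$ or on the parameter $\delta$ below. Let $\mu_k$ be the sum of the unit masses at the points $\a\xi_j\in\RR/\ZZ$, $j\in J_k$, and put
\[
\widehat\mu_k(m):=\sum_{j\in J_k}e(-m\a\xi_j),\qquad S(m):=\sum_{j=1}^N\sin(2\pi m\a\xi_j).
\]

\subsection*{Step 1: Choice of the period}
The sums $S(m)/m$ are, up to a constant factor, the Fourier coefficients of the counting function. They were bounded from below in \cite{bor} for short periods. For long periods we make all of them small at once, by passing to a random model in the manner of \cite{hb}.

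\begin{lemma}\label{lm1}
There are an absolute constant $\a_0$ and a constant $\delta_\cI>0$ with the following property. Let $\delta=\delta_\cI$, or let $\cI\subset[\a_0,\infty)$ and $0<\delta\leqslant\delta_\cI$. Then for all large $Q$ there is $\a\in\cI$ such that
\begin{equation}\label{disc}
\sum_{k=1}^Q\sum_{m\geqslant1}\frac{|\widehat\mu_k(m)|^2}{m^{3/2}}\leqslant RQ^2,\qquad
\sum_{m\geqslant1}\frac{S(m)^2}{m^2}\leqslant\delta^2R.
\end{equation}
\end{lemma}

\begin{proof}
For every interval $J$ of indices and every $m\geqslant1$,
\begin{equation}\label{ms}
\int_\cI\Big|\sum_{j\in J}e(m\a\xi_j)\Big|^2d\a\leqslant CR.
\end{equation}
Indeed, by van der Corput's test \cite[Theorem 2.2]{gk}, a phase with $|f''|\asymp\lambda$ on an interval of length $X\geqslant1$ gives a sum $O(X\lambda^{1/2}+\lambda^{-1/2})$. For $j\leqslant R/(2m)$ we have $\lambda=m/R$, so these terms contribute $O(R^{1/2})$. For the other terms $m(\xi_j-\xi_{j+1})\geqslant mj/R\geqslant1/2$. By the mean value theorem of \cite{mv} for separated frequencies, their integral is at most $(|\cI|+2)N$.

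By \eqref{ms} and Chebyshev's inequality, the first inequality in \eqref{disc} fails on a set of measure $O(1/Q)$. The second holds on half of $\cI$ for a suitable $\delta=\delta_\cI$. For smaller $\delta$, its terms with $m>M$ add up to more than $\delta^2R/2$ only on a set of measure $O(\delta^{-2}M^{-1})$. So it suffices to prove that
\begin{equation}\label{pos}
\liminf_{Q\to\infty}\Big|\Big\{\a\in\cI:\sum_{m\leqslant M}m^{-2}S(m)^2<\delta^2R/2\Big\}\Big|\geqslant p_0>0
\end{equation}
with $p_0$ independent of $M$.

For $\nu=(m,l)$ put $|\nu|:=\sqrt{\a^2m^2+l^2}$. Poisson's formula and the Fourier transform of a disc give, with the Bessel function $\mathrm J_1$,
\[
2S(m)+\sin(2\pi m\a R)=\pi m\a R\sum_{l\in\ZZ}|\nu|^{-1}\mathrm J_1(2\pi R|\nu|).
\]
Hence
\[
\frac{S(m)}{m\sqrt R}=\frac\a2\phi_m+O(R^{-1/2}),\qquad
\phi_m:=\sum_{l\in\ZZ}|\nu|^{-3/2}\sin\big(2\pi R|\nu|-\tfrac\pi4\big).
\]
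From now on $\nu=(m,l)$ runs through the coprime pairs with $m\geqslant1$, $l\geqslant0$. Put $a_\nu:=2|\nu|^{-3/2}$, omitting the factor $2$ for $\nu=(1,0)$. Let $Z_\nu(\vartheta)\in\ell_2(\NN)$ have the entry $k^{-3/2}a_\nu\sin(k\vartheta-\pi/4)$ at the place $km$, $k\geqslant1$, and zeros elsewhere. Then $(\phi_m)_m=\sum_\nu Z_\nu(2\pi R|\nu|)$, and each coordinate of this series converges uniformly in the phases.

A non-trivial integer combination of the functions $\a\mapsto|\nu|$ is analytic and non-constant. Indeed, apart from $|(1,0)|=\a$, they have distinct branch points $\pm\iu l/m$. Let $\a$ be uniformly distributed in $\cI$. By the Riemann--Lebesgue lemma and Weyl's criterion, the phases $2\pi R|\nu|$ converge in law, jointly with $\a$, to uniform phases $\vartheta_\nu$ independent of each other and of $\a$. Thus \eqref{pos} follows once we show that
\begin{equation}\label{supp}
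\mathbb P\Big(\Big\|\sum_\nu Z_\nu(\vartheta_\nu)\Big\|<\delta'\Big)>0\qquad\text{for all }\a\geqslant\a_0,\ \delta'>0.
\end{equation}

We first find phases $\vartheta^*_\nu$ for which every coordinate of the sum vanishes. Let $\a\geqslant1$. With absolute constants and Euler's function $\varphi$,
\[
\max_la_{m,l}\leqslant2(\a m)^{-3/2},\qquad
c\,\frac{\varphi(m)}m(\a m)^{-1/2}\leqslant\Sigma_m:=\sum_la_{m,l}\leqslant C(\a m)^{-1/2}.
\]
Divide $[0,1]$ into intervals of lengths $a_{m,l}/\Sigma_m$. For $|t_m|\leqslant1/2$, let $\vartheta^*_{m,l}$ be the quantile, at the midpoint of the $l$-th interval, of the density $(1+t_m\sin(\vartheta-\pi/4))/2\pi$ on $[0,2\pi]$. Then
\[
G_{m,k}:=\sum_la_{m,l}\sin(k\vartheta^*_{m,l}-\pi/4)
\]
is $\Sigma_m$ times a Riemann sum of a function with variation $4k$. Therefore
\[
|G_{m,1}-t_m\Sigma_m/2|\leqslant8(\a m)^{-3/2},
\]
and for $k\geqslant2$
\[
|G_{m,k}|\leqslant\min\{8k(\a m)^{-3/2},\Sigma_m\}\leqslant Ck^{1/2}(\a m)^{-1}.
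\]
The $m$-th coordinate of $\sum Z_\nu(\vartheta^*_\nu)$ is $G_{m,1}$ plus the terms $k^{-3/2}G_{m/k,k}$ with $k\mid m$, $k\geqslant2$. The moduli of these terms add up to at most $C\sigma_0(m)/(\a m)$, where $\sigma_0(m)$ is the number of divisors of $m$. The ratio $\sigma_0(m)m^{1/2}/\varphi(m)$ is bounded. So for $\a\geqslant\a_0$ the $m$-th coordinate changes sign as $t_m$ goes from $-1/2$ to $1/2$. We choose $t_1,t_2,\dots$ in turn to make it zero.

The sum of $Z_{m,l}(\vartheta^*_{m,l})$ over $m\leqslant K$ converges absolutely in $\ell_2$. Its first $K$ coordinates vanish, and the $m$-th coordinate is $O(\sigma_0(m)/m)$. So it tends to zero as $K\to\infty$. Since $\sum a_\nu^2<\infty$, there is a finite set $\mathcal F$ for which both $\|\sum_{\nu\in\mathcal F}Z_\nu(\vartheta_\nu^*)\|$ and $\sum_{\nu\notin\mathcal F}a_\nu^2$ are as small as we wish. With positive probability $\vartheta_\nu$ is close to $\vartheta^*_\nu$ for all $\nu\in\mathcal F$. The remaining terms are independent and centered, with total variance $O(\sum_{\nu\notin\mathcal F}a_\nu^2)$. This proves \eqref{supp}.
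\end{proof}

\subsection*{Step 2: Pairing of the modes}
Fix $\a$ as in Lemma~\ref{lm1}. We need an elementary transport estimate.

\begin{lemma}\label{lm2}
Let $\rho$ be a continuous function on $\RR/\ZZ$ with mean $L$ and $L/2\leqslant\rho\leqslant2L$. Let $\mu$ and $\mu'$ be sums of $L$ unit masses such that $\mu-\rho$ and $\mu'-\rho$ have primitives of $L_2$-norm at most $\Delta$, where $1\leqslant\Delta\leqslant L$. Then the points of $\mu$ and $\mu'$ can be matched at distances $d_i$ with
\[
\sum d_i^2\leqslant C\Delta^2/L,\qquad \max d_i\leqslant C(\Delta/L)^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $P$ be a primitive of $\rho$ on $\RR$. List the points of the periodized measure $\mu$ as a non-decreasing sequence $x_i$, and put $n(x):=i$ for $x_i\leqslant x<x_{i+1}$. After a shift of the labels, $\|n-P\|_{L_2(0,1)}\leqslant\Delta+1$. Integrating the exact form $(y-P(x))^2d(y-P(x))$ along one period of the staircase $y=n(x)$, we get
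\[
\sum_{i=1}^L\int_{i-1}^i(P(x_i)-y)^2dy=\int_0^1(n-P)^2\rho\,dx.
\]
So the $L$-periodic sequence $z_i:=P(x_i)-i$ satisfies $\sum_1^Lz_i^2\leqslant CL\Delta^2$. Since $z_{i+1}\geqslant z_i-1$, a term of modulus $H$ forces at least $\min\{L,H/2\}$ terms of modulus at least $H/2$ in a period. Hence $\max|z_i|\leqslant C(L\Delta^2)^{1/3}$. Do the same for $\mu'$ and use $|x_i-x_i'|\leqslant2|z_i-z_i'|/L$.
\end{proof}

\begin{lemma}\label{lm3}
For large $Q$ there are an involution $j\mapsto j^*$ of $\{1,\dots,N\}$ and numbers $s_j=s_{j^*}$ such that $\a(\xi_j+\xi_{j^*}+2s_j)\in\ZZ$ and
\[
|j-j^*|>L,\qquad|s_j|\leqslant CQ^{-66},\qquad\sum_j\xi_j\xi_{j^*}s_j^2\leqslant\frac{C\delta^2R^2}{\log R}.
\]
\end{lemma}

\begin{proof}
Let $f_k(\theta):=\sum_{0<|m|\leqslant Q^8}\widehat\mu_k(m)e(m\theta)$. The odd part of $\sum_kf_k$ is
\[
f(\theta)=2\sum_{1\leqslant m\leqslant Q^8}S(m)\sin2\pi m\theta.
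\]
Put $c_k:=k^{-1}(1+\frac12+\dots+\frac1Q)^{-1}$ and $g_k:=f_k-c_kf$. Then $g:=\sum g_k$ is even. By \eqref{disc} and the Cauchy--Schwarz inequality,
\[
\sum_k\|g_k\|_\infty\leqslant C(RQ^2)^{1/2}(Q\cdot Q^{20})^{1/2}\leqslant CQ^{111.5}.
\]
Again by \eqref{disc}, $\mu_k-L-g_k$ has a primitive of $L_2$-norm at most $t_k+c_k\delta R^{1/2}$. Here $t_k$ accounts for the frequencies above $Q^8$, and $\sum t_k^2\leqslant RQ^{-2}$.

Write $k\sim l$ if $k-l\not\equiv0,\pm1\pmod Q$. For $k\sim l$ we construct real trigonometric polynomials $g_{kl}$ of mean zero with
\[
g_{lk}(\theta)=g_{kl}(-\theta),\qquad\sum_{l\sim k}g_{kl}=g_k,\qquad\|g_{kl}\|_\infty\leqslant CQ^{111.5}.
\]
Start with $g_{13}=g_{31}=g/2$ and all other entries zero. The remaining right-hand sides $g_k'$ add up to zero. For each $k\ne1$ choose $l$ with $l\sim k$ and $l\sim1$. Add $g_k'$ to $g_{kl}$ and $-g_k'$ to $g_{1l}$, and change $g_{lk}$ and $g_{l1}$ accordingly. This does not affect the $l$-th sum, and in the end all the sums are correct.

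In each block of four consecutive classes, call the first and the third \emph{partners}, and likewise the second and the fourth. For $k\sim l$ put $n_{kl}:=L-(Q-4)Q^{112}$ if $k$ and $l$ are partners, and $n_{kl}:=Q^{112}$ otherwise. Then $\sum_{l\sim k}n_{kl}=L$, and $n_{kl}+g_{kl}$ is a positive density of integer mass $n_{kl}$. For $k<l$, let $Y_{kl}$ consist of $n_{kl}$ points cutting the circle into arcs of unit mass for this density, and put $Y_{lk}:=-Y_{kl}$.

Let $\mu_k'$ be the sum of the counting measures of the sets $Y_{kl}$, $l\sim k$. Then $\mu_k'-L-g_k$ has a primitive bounded by $Q$. We apply Lemma~\ref{lm2} to $\mu_k$ and $\mu_k'$ with
\[
\Delta_k:=t_k+c_k\delta R^{1/2}+Q\leqslant CR^{1/2}.
\]
It assigns to each $j\in J_k$ a point $y\in Y_{kl}$, for some $l$, at a distance $d_j\leqslant CQ^{-66}$ from $\a\xi_j$. Let $j^*\in J_l$ be the index assigned to $-y\in Y_{lk}$. This defines an involution with $|j-j^*|>L$, and we can take $|s_j|\leqslant C(d_j+d_{j^*})$.

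It remains to estimate $\sum\xi_j\xi_{j^*}d_j^2$. At most $Q^{114}$ indices are paired outside the partner class, and they contribute $O(R^2Q^{114-132})$. For the others \eqref{xi} gives $\xi_j\xi_{j^*}\leqslant6RLk$, so they contribute at most
\[
CR\sum_kk\Delta_k^2\leqslant CR\Big(\frac RQ+\delta^2R\sum_kkc_k^2+Q^4\Big).
\]
Since $\sum kc_k^2\leqslant1/\log Q\leqslant C/\log R$, the lemma follows.
\end{proof}

\subsection*{Step 3: A potential with a gap at high energy}

\begin{lemma}\label{lm4}
Let $2<p<\infty$. For large $Q$ there is a real trigonometric polynomial $F(y_1,y_2)$, even in $y_1$ and with periods $2\pi$ and $2\pi\a$, such that
\begin{equation}\label{F}
\|\p^\b F\|_\infty\leqslant C\delta R^{|\b|-3}\ \ (|\b|\leqslant4),\qquad
\|\p^\b F\|_{L_p}\leqslant\frac{C_p}{\sqrt{\log R}}\ \ (|\b|=3),
\end{equation}
where the $L_p$-norm is over a period cell. Moreover, the Dirichlet operator $-\Delta+\frac12\Delta^2F$ in $\Om$ has no spectrum within the distance $cR^{2/5}$ of $R^2$.
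\end{lemma}

\begin{proof}
\emph{Definition of $F$.} Put
\begin{gather*}
u_j:=(j,\xi_j+s_j),\qquad\kappa_j:=u_j+u_{j^*}\in\ZZ\times\a^{-1}\ZZ,\\
r_j:=6|s_j|+\frac{Q^{80}}{\min\{\xi_j,\xi_{j^*}\}},\qquad\gamma_j:=r_j\sqrt{\xi_j\xi_{j^*}}.
\end{gather*}
The vectors $u_j$ lie in the first quadrant, so $R\leqslant|\kappa_j|\leqslant3R$. By Lemma~\ref{lm3} and \eqref{xi},
\begin{equation}\label{gam}
\gamma_j\leqslant CQ^{134},\qquad\sum_j\gamma_j^2\leqslant\frac{C\delta^2R^2}{\log R}+CQ^{160}R\leqslant\frac{C\delta^2R^2}{\log R}.
\end{equation}
Let $\varsigma\in\{\pm1\}^2$ act on $\RR^2$ coordinatewise. Take independent random signs $\chi_j=\chi_{j^*}$, one for each pair, and set
\[
V(y):=\sum_{\{j,j^*\}}\sum_\varsigma\chi_j\gamma_j\E^{\iu(\varsigma\kappa_j)\cdot y},\qquad F:=2\Delta^{-2}V.
\]
At a fixed point, $\p^\b F$ is a Rademacher sum with variance at most $C\delta^2R^{2|\b|-6}/\log R$. Apply Hoeffding's inequality at the points of a grid of step $R^{-2}$, and the trivial bound for the gradient between them. This gives the first estimate in \eqref{F} with probability $1-o(1)$. The inequalities of Khintchine and Markov give the second with probability at least $1/2$. We now prove that the gap is present with probability $1-o(1)$.

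\emph{The resonant part.} Fix a quasi-momentum $\tau$. Let
\[
\Gamma:=(\ZZ\setminus\{0\})\times(\tau+\a^{-1}\ZZ),\qquad q(a):=|a|^2-R^2.
\]
By odd extension in $y_1$, the fiber of $-\Delta+V-R^2$ is the restriction of the matrix $q(a)\delta_{ab}+\widehat V(a-b)$ in $\ell_2(\Gamma)$ to an invariant subspace. Call the points
\[
a=\varsigma\big(u_j+(0,t)\big),\qquad b=a-\varsigma\kappa_j=-\varsigma\big(u_{j^*}-(0,t)\big),\qquad|t|\leqslant1,
\]
of $\Gamma$ a \emph{resonant pair}. Each point belongs to at most one such pair. Write the matrix as $K+V'$, where $K$ consists of the diagonal and of the terms $\chi_j\gamma_j$ joining the resonant pairs.

For a resonant pair we have $q(a)=p_a(s_j+t)$ and $q(b)=p_b(s_j-t)$, with $p_a\in[\xi_j,3\xi_j]$ and $p_b\in[\xi_{j^*},3\xi_{j^*}]$. Put
\[
g:=\frac{\gamma_j}{\sqrt{p_ap_b}}\geqslant\frac{r_j}3\geqslant2|s_j|,\qquad w_a:=p_a\sqrt{t^2+g^2},\qquad w_b:=p_b\sqrt{t^2+g^2}.
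\]
For all other points put $w_a:=|q(a)|$; then $w_a\geqslant N^{1/2}/2$. Let $w$ be the diagonal matrix with these entries. A $2\times2$ block of $w^{-1/2}Kw^{-1/2}$ has the eigenvalues $s_j(t^2+g^2)^{-1/2}\pm1$. Consequently,
\begin{equation}\label{w}
\big\|(w^{-1/2}Kw^{-1/2})^{-1}\big\|\leqslant2,\qquad w_a\geqslant\max\big\{\tfrac13Q^{80},\tfrac23|q(a)|\big\}.
\end{equation}

\emph{A geometric estimate.} Consider a term of $V'$ joining $a$ and $b=a-\varsigma\kappa_j$, and put $d:=\dist(a,\{\varsigma u_j,\varsigma u_{j^*}\})$. The first coordinates are integers and the term is not resonant, so $d\geqslant1$. We claim that
\begin{equation}\label{geo}
w_aw_b\geqslant c\,Q^{80}L\,d.
\end{equation}
By symmetry take $\varsigma=(1,1)$. Put $\kappa:=\kappa_j$, $y:=a-\kappa/2$ and $v:=(u_j-u_{j^*})/2$. Then $d=\dist(y,\{\pm v\})$ and $L/2\leqslant|v|\leqslant R$. We have
\[
q(a)-q(b)=2y\cdot\kappa,\qquad q(a)+q(b)=2|y|^2+|\kappa|^2/2-2R^2,
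\]
and both expressions are $O(Q^{134})$ at $y=v$. So, with $\lambda:=|q(a)|+|q(b)|+CQ^{134}$,
\[
|y\cdot\kappa|\leqslant\lambda,\qquad|v\cdot\kappa|\leqslant\lambda,\qquad\big||y|^2-|v|^2\big|\leqslant\lambda.
\]
If $\lambda>LR/4$, then $d\leqslant2R+\sqrt\lambda\leqslant C\lambda/L$. If $\lambda\leqslant LR/4$, the components of $y$ and $v$ along $\kappa$ are at most $\lambda/R$ in modulus. The transversal components then satisfy $|v_\perp|\geqslant L/4$ and $|y_\perp^2-v_\perp^2|\leqslant2\lambda$, and again $d\leqslant C\lambda/L$. Since $d\geqslant1$ and $Q^{134}=o(L)$, we get $|q(a)|+|q(b)|\geqslant cLd$. Now \eqref{geo} follows from \eqref{w}.

\emph{The non-resonant part.} We show that $\|w^{-1/2}V'w^{-1/2}\|\leqslant1/4$ with high probability. The entries with $\max\{|a|,|b|\}>10R$ have $w_a,w_b\geqslant R^2$. By Schur's test they form an operator of norm $O(NQ^{134}R^{-2})=o(1)$.

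The other entries form a Hermitian matrix $\sum_{\{j,j^*\}}\chi_jX_j$ of size $n_0=O(R^2)$. Each $X_j$ is a sum of four weighted shifts $X_{j,\varsigma}$, so $X_j^2\leqslant4\sum_\varsigma X_{j,\varsigma}X_{j,\varsigma}^*$, and the right-hand side is diagonal. By \eqref{gam} and \eqref{geo},
\[
\sigma^2:=\Big\|\sum X_j^2\Big\|\leqslant\frac{CQ^{268}}{Q^{80}L}\max_{a_1\in\ZZ}\sum_{j=1}^N\frac1{1+|a_1-j|}\leqslant CQ^{-11}\log Q.
\]
The inequality for matrix Rademacher series \cite[Theorem 4.1]{tropp} states that
\[
\mathbb P\Big(\Big\|\sum\chi_jX_j\Big\|\geqslant t\Big)\leqslant2n_0\E^{-t^2/2\sigma^2}.
\]
Take $t=1/8$. With probability $1-o(1)$, the required bound then holds for all $\tau$ in a grid of step $1/R$ in the Brillouin zone. By \eqref{w}, at these $\tau$ the matrix $K+V'$ has no eigenvalues of modulus less than $Q^{80}/12$. The band functions are Lipschitz with constant $O(R)$ as long as they stay below $2R^2$. So they move by $O(1)$ between the grid points. Since $Q^{80}=N^{2/5}$, the lemma is proved.
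\end{proof}

\subsection*{Step 4: From potentials to coefficients}
Call $\Phi$ a \emph{chart with parameter} $\a$ if it is a smooth orientation preserving diffeomorphism of $\overline\Om$ with $\Phi(y_1,y_2+2\pi\a)=\Phi(y)+(0,T)$. Put
\[
A_\Phi:=(\Phi'\Phi'^{\,t})\circ\Phi^{-1},\qquad\ell_\Phi:=\tfrac12\log\det\Phi'.
\]
The matrix $A_\Phi$ is smooth and $T$-periodic. The map $u\mapsto v:=\E^{\ell_\Phi}\,u\circ\Phi$ is unitary, and the form of $\Op[A_\Phi]$ equals $\int_\Om|\nabla(\E^{-\ell_\Phi}v)|^2\E^{2\ell_\Phi}dy$. After an integration by parts we see that $\Op[A_\Phi]$ is unitarily equivalent to the Dirichlet operator
\begin{equation}\label{equiv}
-\Delta+\Delta\ell_\Phi+|\nabla\ell_\Phi|^2.
\end{equation}

Let $\Phi$ be a chart with parameter $\a_1$. Take $\cI:=[\a_1,\a_1+\varkappa]$ with $0<\varkappa\leqslant1$, and take $\a$ and $F$ from Lemmas \ref{lm1} and \ref{lm4}. We have $\p_1F=0$ on $\p\Om$ and $F''=O(1/R)$. So $\mathrm{id}+\nabla F$ is a diffeomorphism of $\overline\Om$, and
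\[
\widetilde\Phi:=\Phi\circ\Theta\circ(\mathrm{id}+\nabla F),\qquad\Theta:=\diag(1,\a_1/\a),
\]
is a chart with parameter $\a$. We have
\[
\ell_{\widetilde\Phi}=\ell_\Phi\circ\Theta\circ(\mathrm{id}+\nabla F)+\tfrac12\log\det(\Id+F'')+\mathrm{const}.
\]
By \eqref{F}, the first term is bounded in $C^2$ and the second in $C^1$, uniformly in $Q$. The Laplacian of the second term is
\[
\tfrac12\Delta^2F+O\big(|F''|\,|F''''|+|F'''|^2\big)=\tfrac12\Delta^2F+O(1).
\]
Thus the potential in \eqref{equiv} for $\widetilde\Phi$ differs from $\frac12\Delta^2F$ by a function bounded uniformly in $Q$. By Lemma~\ref{lm4}, for large $Q$ the operator $\Op[A_{\widetilde\Phi}]$ has no spectrum in $[R^2-R^{1/3},R^2+R^{1/3}]$.

Next, the chain rule gives
\[
A_{\widetilde\Phi}\circ\Phi=\Phi'\,\Theta\,(A_{\mathrm{id}+\nabla F}\circ\Theta^{-1})\,\Theta\,\Phi'^{\,t}.
\]
Hence, for $2<p\leqslant\infty$,
\[
\|A_{\widetilde\Phi}-A_\Phi\|_{W_p^1(\square)}\leqslant C_\Phi\big(\varkappa+\|\nabla F\|_{W_p^2}\big),
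\]
where $C_\Phi$ does not depend on $\varkappa$, $\delta$ or $Q$. If $\a_1\geqslant\a_0$, we make the right-hand side as small as we wish for $p=\infty$, by choosing first $\varkappa$, then $\delta$, and then $Q$. For arbitrary $\a_1$ and finite $p$, the same is achieved with $\delta=\delta_\cI$ by the second estimate in \eqref{F}.

\subsection*{Step 5: Iteration}
Put $T_0:=2\pi\a_0$ and start from the identity chart, whose parameter is $T/2\pi$. Step~4 never decreases the parameter, so it can be repeated. It gives smooth matrices $A_i$ and energies $\L_i\to\infty$ such that $[\L_i-\L_i^{1/6},\L_i+\L_i^{1/6}]$ is free of the spectrum of $\Op[A_i]$. At each step $A_{i+1}-A_i$ may be taken as small as we wish, in $C^1$ for (\ref{B1}) and in $W_p^1(\square)$ for (\ref{B2}). Both norms control the uniform norm.

If $(1-\varkappa)A\leqslant A'\leqslant(1+\varkappa)A$, the band functions of $\Op[A]$ and $\Op[A']$ obey the same inequalities. So a compact interval free of spectrum stays free under a uniformly small change of the matrix. If the increments decrease fast enough, the limit $A:=\lim A_i$ is within $\e$ of $\Id$ and keeps all the intervals free. The spectrum is unbounded, so these intervals lie in infinitely many different gaps. Theorem~\ref{thB} is proved.

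\section{Examples}

\subsection{Crossing of two band functions}\label{two}
Let $D_\tau=\diag(v_1,-v_2)$ with $v_1,v_2>0$, and let $B_\tau=(b_{ik})$. The eigenvalue equation is
\[
(tv_1+b_{11}-\mu)(-tv_2+b_{22}-\mu)=|b_{12}|^2.
\]
It shows that $\max K_1=\b_-$ and $\min K_2=\b_+$ are attained at $t_-$ and $t_+$, where
\[
\b_\pm=\frac{v_2b_{11}+v_1b_{22}\pm2\sqrt{v_1v_2}\,|b_{12}|}{v_1+v_2},\qquad
t_\pm=\frac{b_{22}-b_{11}}{v_1+v_2}\mp\frac{(v_1-v_2)|b_{12}|}{(v_1+v_2)\sqrt{v_1v_2}}.
\]
If $b_{12}\ne0$, the graphs of $K_1$ and $K_2$ are the two branches of a hyperbola. The extrema are then unique and non-degenerate, and \eqref{points} applies. This is the situation of \cite{bp}. Some signs in the arXiv version of that paper differ from ours; the sign of $B_\tau$ can be tested on $\cL_\e=1$, which shifts the spectrum by $+\e$.

\subsection{Generic and exceptional periods}
For all but countably many $T$ there are only finitely many balanced energies, and none exceeds $\lambda_3$. Indeed, if $\L_0>\lambda_3$ is balanced, the involution of Remark~\ref{rem1} has two different orbits $\{1,1^*\}$ and $\{k,k^*\}$. The ratio $(\xi_1+\xi_{1^*})/(\xi_k+\xi_{k^*})$ is then rational. It is an analytic function of $\L_0$, and it is non-constant because $\lambda_1$ is simple and only the numerator branches there. So $\L_0$ lies in a countable set independent of $T$. The relation $T(\xi_1+\xi_{1^*})\in2\pi\NN$ then leaves countably many $T$. For fixed $T$ the same relation has finitely many solutions $\L_0\leqslant\lambda_3$.

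Exceptional periods do occur. Suppose $\lambda_3<\lambda_4$. The ratio $(\xi_1+\xi_2)/\xi_3$ is rational for a dense set of $\L_0\in(\lambda_3,\lambda_4)$. Each such energy is balanced for a suitable $T$, and (\ref{A4}) gives a gap with three propagating modes. In the strip $(0,\pi)\times\RR$ with $T=\pi/\sqrt3$, the threshold $\L_0=\lambda_2=4$ is balanced. Neither case is covered by \cite{bp}.

\subsection{Continuous coefficients in the plane}
It is conjectured in \cite[Section 1.3]{agq} that the spectrum of $-\operatorname{div}A\nabla$ in $\RR^2$ contains a half-line whenever $A$ is continuous, periodic, real symmetric and positive definite. The following example disproves this. It combines the insertion of rescaled gratings, as in \cite{agq}, with the construction of thin spectra in \cite{avila} and the use of their sums in \cite{dfg}.

\begin{proposition}
For every $\e>0$ there is a continuous $1$-periodic function $a$ with $|a-1|<\e$ such that $-\p_1a(x_1)\p_1-\p_2a(x_2)\p_2$ has infinitely many gaps in $L_2(\RR^2)$.
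\end{proposition}

\begin{proof}
Let $a$ be smooth with $1/2<a<2$, and let $\varkappa>0$ be small. As in Step~5 of Section~4, it suffices to find a smooth $\tilde a=a+O(\varkappa)$ for which the planar operator has an arbitrarily large point in its resolvent set.

For $g:=1+\varkappa\cos2\pi x$, first order perturbation theory shows that the operator $u\mapsto-(gu')'$ has a gap near $\pi^2$. Fix an interval $[\mu,\theta\mu]$, $\theta>1$, inside it. Cover $[R^{2/3},R^2]$ by $O(\log R)$ intervals $[\mu_i,\theta\mu_i]$ with $\mu_i\geqslant R^{2/3}$. Choose disjoint closed intervals $X_i\subset(0,1)$ of length at least $c/\log R$ and at most $1/\log R$, and points $x_i\in X_i$. On $X_i$ put
\[
\tilde a(x):=a(x_i)g(k_ix),\qquad\text{where }a(x_i)k_i^2\mu=\mu_i.
\]
For large $R$ this extends to a smooth $1$-periodic function with $|\tilde a-a|\leqslant3\varkappa$.

Let $u$ be a Bloch solution of $-(\tilde au')'=\lambda u$, normalized in $L_2(0,1)$, with $\lambda\in[R^{2/3},R^2]$. The vector $U:=(u,\tilde au')$ is $O(R^2)$ at every point. For some $i$, the transfer matrix of $U$ across a whole number of periods of the grating in $X_i$ has norm $\mathcal T\geqslant\exp(cR^{1/3}/\log R)$. At the left end of this stretch, the component of $U$ in the expanding singular direction is therefore $O(R^2/\mathcal T)$. So the flux $\operatorname{Im}(\tilde au'\bar u)$, which is constant and equals $\det(\operatorname{Re}U,\operatorname{Im}U)$, is $O(R^4/\mathcal T)$.

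The slope of a band function is twice the flux, and only $O(R)$ bands meet $[0,R^2]$. Hence the part of the one-dimensional spectrum below $R^2$ consists of $O(R)$ intervals of total length $O(R^{2/3})$. The planar spectrum is the arithmetic sum of two copies of the one-dimensional one. Its part below $R^2$ thus has measure $O(R^{5/3})$, and it misses a point of $[R^2/2,R^2]$.
\end{proof}

\end{document}
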